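\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Diophantine quintuples in imaginary quadratic number rings]{There is no Diophantine quintuple in imaginary quadratic number rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
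\subjclass[2020]{primary 11D09; secondary 11J68, 11R11}
\keywords{Diophantine $m$-tuples, Diophantine approximation, Pell equations, Skolem's method}

\begin{abstract}
A set of $m$ nonzero elements of a ring is a Diophantine $m$-tuple if $ab+1$ is a square whenever $a$ and $b$ are two different members. Ad\v zaga proved that $m\le 42$ in the ring of integers of every imaginary quadratic field. We prove the optimal bound $m\le 4$. A descent, a gap principle and a $2$-adic argument reduce the problem to known theorems on rational integers.
\end{abstract}
\maketitle

\section{Introduction}

Fermat's set $\{1,3,8,120\}$ shows that Diophantine quadruples exist in the positive integers. Dujella \cite{D04} proved that there are at most finitely many quintuples, and He, Togb\'e and Ziegler \cite{HTZ} that there are none. A recent preprint of Dujella, Kazalicki and Slijep\v cevi\'c \cite{DKS} shows, more strongly, that every quadruple of positive integers is regular.

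Let $K$ be an imaginary quadratic field and $\OK$ its ring of integers. A \emph{Diophantine $m$-tuple} in $\OK$ is a set of $m$ distinct nonzero elements such that $ab+1$ is a square in $\OK$ for any two of them. Ad\v zaga \cite{Ad} obtained the first bound independent of $K$, namely $m\le42$, and Cipu and Fujita \cite{CF} lowered it. Particular pairs and families of triples have also been studied, for instance in \cite{AFF,FK}. Fermat's quadruple lies in every $\OK$, so the following result is best possible for every $K$.

\begin{mainthm}
The ring of integers of an imaginary quadratic field contains no Diophantine quintuple.
\end{mainthm}

The proof goes as follows. Take a smallest quintuple $\{a,b,c,d,e\}$, sorted by absolute value. The Pell-type equations attached to $\{a,d\}$, $\{b,d\}$ and $\{c,d\}$ have a common small solution. By minimality it corresponds either to the number $0$ or, in the Gaussian integers, to a repeated element $\pm i$. In the first case Diophantine approximations bound $|d|$ from above, and a lower bound for irregular extensions forces $\{a,b,c,d\}$ to be regular. In both cases $e$ is a term of several recurrence sequences. Its indices in these sequences are rational integers, so the quintuple and its complex conjugate satisfy the same polynomial equations. Comparing the two $2$-adically, we find that the quintuple lies in $\Z$ or in $i\Z$. We then apply two known theorems.
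\begin{itemize}
\item[(A)] There are no five distinct positive integers such that the product of any two, plus $1$, is a square in $\Z$ (He, Togb\'e and Ziegler \cite{HTZ}).
\item[(B)] There are no four distinct positive integers such that the product of any two, minus $1$, is a square in $\Z$ (Bonciocat, Cipu and Mignotte \cite{BCM}).
\end{itemize}
No other result on Diophantine tuples is assumed, and the reduction to (A) and (B) needs no computer search.

Several steps have models over $\Z$. The descent follows Dujella \cite{D01,D04} and Dujella and Fuchs \cite{DF}, and the congruence method is due to Dujella and Peth\H o \cite{DP}. Fujita \cite{Fu} proved that a quintuple of positive integers contains a regular quadruple. Our approximations are a variant of those of Rickert \cite{Ri} and Bennett \cite{Be}, which Jadrijevi\'c and Ziegler \cite{JZ} carried over to imaginary quadratic fields. The $2$-adic step is in the spirit of the Skolem--Chabauty method with restriction of scalars, as used by Siksek \cite{Si} and Triantafillou \cite{Tr}.

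\section{Regular extensions and small triples}\label{sec:reg}

All pairs, triples and so on are Diophantine tuples in $\OK$. We write $\omega=(-1+\sqrt{-3})/2$, and $A,B,C,D$ always stand for $|a|,|b|,|c|,|d|$. The norm $|x|^2$ of $x\in\OK$ is a rational integer. Negation and complex conjugation take tuples to tuples.

A pair $\{a,b\}$ is \emph{singular} if $ab=-1$, and a tuple is \emph{nonsingular} if it contains no such pair. Singular pairs cannot be ignored, as the quadruple $\{1,-1,3,-3\}$ in $\Z[\sqrt{-2}]$ shows. If $r\in\OK$ has norm $n$ and trace $\tau$, then
\begin{equation}\label{eq:norm}
|r^2-1|^2=(n+1)^2-\tau^2,\qquad \tau^2\le 4n .
\end{equation}
Hence a pair of units is singular, and a nonsingular pair satisfies $|ab|\ge\sqrt3$. If $a\ne0$ and $a^2+1=r^2$, then $r\pm a$ are units, which forces $a=\pm i$. So $\pm i$ are the only nonzero numbers that could be repeated in a tuple, and their square is $-1$.

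Four numbers, not necessarily distinct or nonzero, are \emph{regular} if
\begin{equation}\label{eq:reg}
(a+b-c-d)^2=4(ab+1)(cd+1).
\end{equation}
This equation is symmetric in $a,b,c,d$. For a triple with $ab+1=r^2$, $ac+1=s^2$, $bc+1=t^2$, its roots are the \emph{regular extensions} $d_\pm=a+b+c+2abc\pm2rst$ of \cite{AHS}. They satisfy $d_+d_-=a^2+b^2+c^2-2ab-2ac-2bc-4$ and
\begin{equation}\label{eq:roots}
ad_\pm+1=(at\pm rs)^2,\quad bd_\pm+1=(bs\pm rt)^2,\quad cd_\pm+1=(cr\pm st)^2 .
\end{equation}
One of them is $0$ exactly when $c=a+b\pm2r$. If $ab=-1$, then \eqref{eq:reg} says that $c+d=a+b$.

\begin{lemma}\label{lem:list}
Up to negation and conjugation, the triples whose elements all have absolute value less than $3$ are the following.
\[
\begin{array}{l|l||l|l}
\text{triple}&d_\pm&\text{triple}&d_\pm\\ \hline
\mathcal T_1=\{\omega,-\omega^2,\sqrt{-3}\}&0,\ 0&\{2i,\pm2-i\}&0,\ -40i\\
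\mathcal T_2=\{1,\omega-1,\omega^2-1\}&0,\ 8&\{2,-2\pm2i\}&0,\ 60\\
\mathcal T_3=\{i,\pm2+i\}&i,\ -15i&\{-2,1\pm\sqrt{-2}\}&0,\ -24\\
\{1,\omega^2-1,-1-3\omega\}&0,\ 8\omega-8&\{1,(-5\pm\sqrt{-7})/2\}&0,\ 24\\
\{1,-2,-1+2i\}&0,\ 4-12i&\{\sqrt{-7},(\pm5-\sqrt{-7})/2\}&0,\ -32\sqrt{-7}
\end{array}
\]
\end{lemma}

\begin{proof}
The elements have norm at most $8$, so the product of two of them is $r^2-1$ with $n\le9$ in \eqref{eq:norm}. Rational $r$ gives the products $-1,3,8$. The three products in a triple are distinct, and they are not these three, since $a^2=(ab)(ac)/(bc)$ must be integral for each labelling. An irrational $r$ determines $K=\Q(\sqrt{\tau^2-4n})$. Running through $(n,\tau)$, and keeping the values of \eqref{eq:norm} that are products of two norms not exceeding $8$, we obtain the second column below. A starred norm belongs to a single value of $r^2-1$, and every other norm to two conjugate values. The third column lists the norms of $a,b,c$ that are compatible with three distinct products, the products $-1,3,8$ being allowed.
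\[
\begin{array}{l|l|l}
K&|r^2-1|^2&\text{norms of the elements}\\ \hline
\Q(i)&4^*,5,20,25^*,32&(1,1,5),(1,4,5),(1,5,5),(4,5,5),(4,8,8)\\
\Q(\sqrt{-2})&9^*,12&(3,3,4)\\
\Q(\sqrt{-3})&3,7,16^*,21&(1,1,3),(1,1,7),(1,3,3),(1,3,7),(3,3,7)\\
\Q(\sqrt{-7})&8,16,56,64^*&(1,1,8),(1,8,8),(2,4,4),(2,8,8),(7,8,8)\\
\Q(\sqrt{-11})&15&(3,3,5)\\
\Q(\sqrt{-23})&48&(6,8,8)
\end{array}
\]
The remaining fields $\Q(\sqrt{-5})$, $\Q(\sqrt{-6})$, $\Q(\sqrt{-15})$, $\Q(\sqrt{-19})$ contribute only $36^*$, $49^*$, $24$, $35$, respectively, and admit no triple of norms. In each listed case we test whether $(ab)(ac)/(bc)$ is a square in $\OK$. This leaves the ten triples of the statement.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $\{a,b,c\}$ be a nonsingular triple with $A\le B\le C$.
\begin{itemize}
\item[(a)] A regular extension $d$ with $D\ge C$ satisfies $D\ge\max\{8,\frac32ABC\}$.
\item[(b)] One regular extension has absolute value less than $C$. If $C<8$, it equals $0$ or $-1/a$.
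\end{itemize}
\end{lemma}

\begin{proof}
(a) For $C<3$ use Lemma \ref{lem:list}. Let $C\ge3$, and put $y=D/C\ge1$, $\Pi=AB\ge\sqrt3$ and $\rho=|ab+1|\ge\max\{1,\Pi-1\}$. The norms of $a+b-c-d$, $a-b+c-d$, $a-b-c+d$ and $a+b+c+d$ add up to $4(A^2+B^2+C^2+D^2)$. By \eqref{eq:reg},
\[
A^2+B^2+C^2+D^2\ge\rho(CD-1)+(AC-1)(BD-1)+(BC-1)(AD-1).
\]
Dividing by $C^2$ and using $A+B\le1+\Pi$, we get
\[
y^2+1+\frac{A^2+B^2-2}{C^2}+\frac{(1+\Pi)(1+y)}3-\rho\Bigl(y-\frac19\Bigr)-2\Pi y\ge0 .
\]
If $\Pi\le3$, then $A^2+B^2\le1+\Pi^2$ bounds the left side by $y^2-\frac13(2+5\Pi)y+\frac19(\Pi^2+3\Pi+12)$. This quadratic is negative at $y=1$, $\frac83$ and $\frac32\Pi$. If $\Pi>3$, the left side is at most $y^2-2\Pi y+\frac13(10+\Pi)$, which is negative at $y=1$ and $\frac32\Pi$. In both cases $y>\max\{\frac83,\frac32\Pi\}$.

(b) We have $|d_+d_-|\le(A+B+C)^2+4\le(ABC+2)^2+4<\max\{8,\frac32ABC\}^2$. So by (a) some regular extension $g$ has $|g|<C$. If $g\ne0,-1/a$, then $\{a,b,g\}$ is a nonsingular triple with regular extension $c$, and (a) gives $C\ge8$.
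\end{proof}

\section{Pell-type equations and their small solutions}\label{sec:pell}

Define $T_n,U_n\in\Z[X]$ for $n\in\Z$ by $(X+\sqrt{X^2-1})^n=T_n+U_n\sqrt{X^2-1}$. Let $\{a,c\}$ be a pair with $A\le C$, $C>1$ and $ac+1=s^2$. Suppose that $ad+1=x^2$ and $cd+1=z^2$ in $\OK$, where $d$ may be zero or equal to $a$. Then $az^2-cx^2=a-c$, and this equation has the further solutions
\begin{equation}\label{eq:orbit}
x_n=T_n(s)x+aU_n(s)z,\qquad z_n=T_n(s)z+cU_n(s)x\qquad(n\in\Z).
\end{equation}
We have $x_n^2=ad_n+1$ and $z_n^2=cd_n+1$ with $d_n\in\OK$, and
\begin{gather}
d_{n\pm1}=a+c+d_n+2acd_n\pm2sx_nz_n,\label{eq:drec}\\
z_{n+2}-z_n=2cx_{n+1},\quad x_{n+2}-x_n=2az_{n+1},\quad z_{n+2}=(4ac+2)z_n-z_{n-2}.\label{eq:zrec}
\end{gather}
We call $(d_n)$ the \emph{orbit} of $d$ and put $\cZ_a=\{z_{2n}:n\in\Z\}$. This set does not depend on the signs of $s$ and $x$, and it lies in the class of $z$ modulo $2c$.

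\begin{definition}
Let $d_*,z_*\in\OK$ satisfy $z_*^2=cd_*+1$. Both numbers are called \emph{small} (with respect to $c$) if $|d_*|\le1$, or if $C\ge8$ and $|d_*|\le0.39C$.
\end{definition}

For a small $z_*$ we have, using \eqref{eq:norm} in the first case,
\begin{equation}\label{eq:small}
|z_*|=1\ \text{ if } C\le2,\qquad |z_*|\le\sqrt{C+1}\ \text{ if }C<8,\qquad |z_*|\le0.64C\ \text{ if }C\ge8 .
\end{equation}
In particular $|z_*|<C$. Also $|d_*|<C$.

\begin{lemma}\label{lem:types}
Every orbit contains a small term. Moreover, at least one of the following holds.
\begin{itemize}
\item[(I)] The set $\cZ_a$ contains a small element.
\item[(II)] We have $d_n=0$ for an odd $n$, and $\cZ_a$ contains $s+c$ and $s-c$ for a suitable sign of $s$.
\item[(III)] The number $a$ is a unit, $d_n=-1/a$ for an odd $n$, and $\cZ_a$ contains an element $\hat z$ with $\hat z^2=(1+ac)(1-c/a)=c\hat d+1$, where $\hat d=a-1/a-c$.
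\end{itemize}
\end{lemma}

\begin{proof}
Choose $n$ with $|d_n|$ minimal. If $d_n=0$ or $d_n=-1/a$, we get (I) for even $n$, and (II) or (III) for odd $n$ by looking at $z_{n\pm1}=sz_n\pm cx_n$. Otherwise $\{a,c,d_n\}$ is a nonsingular triple with regular extensions $d_{n\pm1}$. By Lemma \ref{lem:reg}(b), one of these, say $g$, satisfies $|d_n|\le|g|<C$. If $|g|>1$, then $\{a,d_n,g\}$ is a nonsingular triple with regular extension $c$. Hence $C\ge8$ and $C\ge\frac32\sqrt3\,|g|$. In any case two consecutive terms are small, and one of them has even index.
\end{proof}

We shall use that the only elements $g\equiv1\pmod2$ of norm less than $5$ are $\pm1$ and $\pm\sqrt{-3}$.

\begin{lemma}\label{lem:absorb}
Let $z_*\equiv z\pmod{2c}$ be small. Then $z_*\in\cZ_a$, with two possible exceptions:
\begin{itemize}
\item[(E1)] $\{a,c\}=\{\sqrt{-3},-\sqrt{-3}\}$, $d_*=0$, and {\rm(II)} holds;
\item[(E2)] $a=\pm i$, $c=-3a$, $d_*=a$, and {\rm(III)} holds.
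\end{itemize}
\end{lemma}

\begin{proof}
Two small numbers that are congruent modulo $2c$ are equal, which settles case (I).

In case (II), $z_*=s+gc$ with $g\equiv1\pmod 2$, and we need $g=\pm1$. By \eqref{eq:small}, the bound $|g|\le(|z_*|+\sqrt{C^2+1})/C$ is less than $\sqrt5$, and less than $\sqrt3$ if $C\ge3$. It remains to consider $g=\pm\sqrt{-3}$ and $C^2\in\{3,4,7\}$. For $C^2=4$ and $C^2=7$ we have $|z_*|^2=1$ and $|z_*|^2\le3$, respectively, and the bound is again less than $\sqrt3$. For $C^2=3$ it equals $\sqrt3$. Equality forces $ac=3$ and $s=-2z_*$, which is (E1).

In case (III) it suffices to show $|\hat z|+|z_*|<2C$. Since $|\hat z|\le C+1$, this holds for $C>3$. For $C=3$ it fails only if $ac=3$, $c/a=-3$ and $cd_*=3$, which is (E2). Let $C<3$. If $a\ne\pm i$, then $\{a,-1/a,c\}=\pm\mathcal T_1$ and $\hat d=0$. If $a=\pm i$, then $\hat z=\pm s^2$ with $|s^2-1|=C$, so $|\hat z|\le2\le C$.
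\end{proof}

Now we compare two equations with a common unknown $z$.

\begin{proposition}\label{prop:common}
Let $\{a,b,c\}$ be a triple with $A,B\le C$. Suppose that $ad+1$ and $bd+1$ are squares and that $cd+1=z^2$. Every small element of one of the sets $\cZ_a$, $\cZ_b$ belongs to the other. If they have no small element, then $ab=-1$ and they share an element $\hat z$ with $\hat z^2=c(a+b-c)+1$.
\end{proposition}

\begin{proof}
The exception (E1) cannot occur, by Lemma \ref{lem:list}. Neither can (E2). Indeed, a triple $\{i,b,-3i\}$ with $B\le3$ would be nonsingular, and Lemma \ref{lem:reg}(b) would give $b=-2i\pm4$ or $b=5i$. So the first claim follows from Lemma \ref{lem:absorb}. Assume now that there is no small element, and let $bc+1=t^2$.

Suppose that both sets are of type (II). Then $s-t=2gc$ with $g\neq0$, and $h=(s+t)/2$ is a nonzero integer. Thus $C^2+1\le|gc|^2+|h|^2=\frac12(|ac+1|+|bc+1|)$. This forces $ac=bc=C^2$, which is impossible.

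Suppose that $\cZ_a$ is of type (III) and $\cZ_b$ of type (II). Then $t=\hat z-gc$ with $g\equiv1\pmod2$, and so $b=\hat d-2g\hat z+g^2c$. There are three cases.

Let $K=\Q(\omega)$. Then $ab+1\equiv a^2+2a\hat z\pmod4$. Here squares that are congruent modulo $2$ are congruent modulo $4$, so $2\mid\hat z$. Hence one of the squares $1+ac$ and $a^2-ac$ is divisible by $4$, and their sum $1+a^2$ is a square modulo $4$. But it is congruent to $(1+a)^2$ modulo $2$ and not modulo $4$.

Let $a=\pm1$ and $K\ne\Q(\omega)$. Then $\{1,-1,c\}$ is a triple, so $C\ge3$ and $|g|\le2\sqrt{C^2+1}/C<\sqrt5$. Thus $g=\pm1$ and $b=\mp2\hat z$. This gives $B^2\ge4(C^2-1)>C^2$, a contradiction.

Let $a=\pm i$. Then $\hat z=\pm(ac+1)$, so one of $t\pm1$ is a nonzero multiple of $(1+i)c$. From $\sqrt2\,C-1\le\sqrt{C^2+1}$ we get $C<3$, and the triple is $\pm\mathcal T_3$. There $t=\pm2i$ and $|t\pm1|<\sqrt2\,C$, a contradiction.

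So both sets are of type (III). Then $a$ and $b$ are units, $ab=-1$, and $\hat d=a+b-c$ for both. The two numbers $\hat z$ agree up to sign, are congruent modulo $2c$, and are coprime to $c$. Hence they are equal.
\end{proof}

\section{An upper bound (obtained by Diophantine approximations)}\label{sec:upper}

For $A\le B$ put
\[
\Phi(a,b)=125B\max\Bigl\{20,\frac{(A+B)^3}{A}\Bigr\}.
\]

\begin{proposition}\label{prop:upper}
Let $\{a,b,d,e\}$ be a quadruple with $A\le B$ and $de+1=z^2$. If $z\equiv1\pmod{2d}$, then $D<\Phi(a,b)$.
\end{proposition}

\begin{proof}
Suppose that $D\ge\Phi(a,b)$. In this proof $ad+1=s^2$, $bd+1=t^2$, $ae+1=x^2$ and $be+1=y^2$. Put $Y=4BD-3$ and $\theta=\sqrt{D/B}\ge50$, and define $\nu$ by $|z|=Y^\nu$. We bound $\nu$ from both sides.

\smallskip\noindent\emph{The lower bound.}
By Lemma \ref{lem:absorb}, with $d$ in the role of $c$, both $\cZ_a$ and $\cZ_b$ contain $1$. Start the two sequences \eqref{eq:orbit} from the solution $(1,1)$. For suitable signs of $s$ and $t$, the number $z$ has index $2k>0$ in the first and $2l>0$ in the second. By \eqref{eq:zrec} and induction, $(z_{2j}-1)/(2d)\equiv js+j^2a\pmod{4d}$. Hence
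\[
ks+k^2a\equiv lt+l^2b\pmod{4d}.
\]
Let $H=\max\{k\sqrt A,l\sqrt B\}$. If the two sides differ, then $4D\le2H^2+2H\sqrt{D+1}$. If they are equal, then multiplying $ks-lt=l^2b-k^2a$ by $ks+lt$ gives
\[
(l^2b-k^2a)(d+ks+lt)=k^2-l^2 .
\]
The first factor is nonzero, as $a\ne b$. In either case $D\le H^2+2H\sqrt{D+1}$, so $H>0.41\sqrt D$.

Next, $z_2=1+2d(s+a)$ and \eqref{eq:zrec} give $|z|\ge(4AD-3)^k$, and likewise $|z|\ge Y^l$. Since $\sqrt u/\log(4uD-3)$ increases for $u\ge1$, we get $H\le\nu\sqrt B$. Therefore
\begin{equation}\label{eq:nu}
\nu>0.41\theta .
\end{equation}

\smallskip\noindent\emph{Three linear forms.}
Fix $\gamma=\sqrt d$. The function $v(u)=\gamma u(1+1/(du))^{1/2}$ is holomorphic off the segment $\Gamma$ from $-1/d$ to $0$, and $v^2=u(1+du)$. Put $\alpha=v(a)/s$ and $\beta=v(b)/t$, so that $\alpha^2=a$ and $\beta^2=b$. For $n\ge2$ let
\[
\Omega=\frac{4(a-b)^2u^2(1+du)}{(u-a)(u-b)},\qquad
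\eta_j=R_j\,\Omega^n\,\frac{\mathrm du}{v},\qquad
(R_0,R_1,R_2)=\Bigl(\frac1{4u},\frac s{u-a},\frac t{u-b}\Bigr).
\]
Expanding at $u=a$, we find that $\Res_a\eta_j$ equals
\begin{equation}\label{eq:res}
\frac{4^n\kappa}{\alpha s}\sum_{f+g+h=N}\binom{2n-\epsilon-\frac12}{f}\binom{n-\frac12}{g}\binom{-n-\epsilon'}{h}a^{2n-\epsilon-f}s^{2n-2g}d^g(a-b)^{n-\epsilon'-h},
\end{equation}
where $(\kappa,N,\epsilon,\epsilon')$ is $(\frac14,n-1,1,0)$, $(s,n,0,0)$, $(t,n-1,0,1)$ for $j=0,1,2$. Since $4^f\binom{m-1/2}{f}\in\Z$ for $m\in\Z$, this residue lies in $\alpha\OK$. In the same way $\Res_b\eta_j\in\beta\OK$. The residue at infinity is $-\kappa\gamma^{-1}(4(a-b)^2d)^n$ times the coefficient of $w^{n-1}$ in the product of $(1+w/d)^{n-1/2}$ and a power series over $\OK$. So it lies in $\gamma\OK$. The sum of the three residues therefore has the form
\[
\ell_j=p_j\alpha+q_j\beta+r_j\gamma,\qquad p_j,q_j,r_j\in\OK .
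\]

The three vectors $(p_j,q_j,r_j)$ are linearly independent. Otherwise some nonzero combination of the $\eta_j$ has no residues on the conic $v^2=u(1+du)$. Being odd in $v$, it is then the differential of $vS(u)$ for a nonzero rational function $S$. This function vanishes to order at least $2n-1$ at $0$ and at least $n$ at $-1/d$. Its only poles have order at most $n$ at $a$ and $b$, and at most $n-2$ at infinity. It would have more zeros than poles.

\smallskip\noindent\emph{Estimates.}
Put
\[
L=\frac{1.68ABD^2}{(A+B)^2},\qquad P=42B^2(A+B)D,\qquad\text{so that}\quad L\ge5P .
\]
On $\Gamma$ we have $|u^2(1+du)|\le4/(27D^2)$ and $|u(1+du)|\le1/(4D)$. Hence $|\Omega|\le1/L$ and $|\Omega/u|\le1.7D/L$ there. Also $\int_\Gamma|\mathrm du/v|=\pi/\sqrt D$. Up to sign, $\ell_j$ is $(2\pi i)^{-1}$ times the integral of $\eta_j$ around $\Gamma$. Thus $|\ell_j|\le0.43\sqrt D\,L^{-n}$.

In \eqref{eq:res}, the first two binomial coefficients are at most $\binom{2n-\epsilon}{f}$ and $\binom ng$. With $\Delta=|a-b|$, the sum is therefore majorized by the coefficient of $w^N$ in
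\[
\Delta^{2n}(A+w)^{2n-\epsilon}(|s|^2+Dw)^n(\Delta-w)^{-n-\epsilon'} .
\]
We bound this coefficient by evaluating at $w=\Delta/4$, and do the same at $b$. Since $(5B+A)^3\le125B^2(A+B)$, we have $\frac{64}3(B+\frac\Delta4)^2(BD+1+\frac{D\Delta}4)\le P$. This gives
\[
|\Res_a\eta_j|+|\Res_b\eta_j|\le1.34\sqrt B\,P^n .
\]
The residue at infinity is at most this bound plus $|\ell_j|$ in absolute value.

Let $X=\sqrt{|e|}$. As $(x-\alpha\sqrt e)(x+\alpha\sqrt e)=1$, we can choose the sign of $x$ so that $|x-\alpha\sqrt e|\le1/(|\alpha|X)$. Choose the signs of $y$ and $z$ likewise. Then
\[
|p_jx+q_jy+r_jz|\le0.43\sqrt D\,XL^{-n}+1.35\sqrt B\,P^n/X .
\]
The left side is at least $1$ for some $j$. So $X$ lies in none of the intervals $[3\sqrt B\,P^n,L^n/\sqrt D]$.

\smallskip\noindent\emph{The upper bound.}
From $D\ge500B^2(A+B)$ we get $P\le2.66(BD)^{3/2}$. Hence $P\le Y^{3/2}/3$ and $3\sqrt{BD}\,P\le Y^2/2$. Let $n$ be the least integer with $5^n\ge Y^2/2$. From this $n$ on, consecutive intervals overlap, so $X<3\sqrt B\,P^n$. Since $3^n\ge(Y^2/2)^{0.68}\ge2Y^{1.2}$, we obtain
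\[
|z|\le2\sqrt Y\,P^n\le Y^{1.5n-0.7},\qquad\text{and so}\quad \nu<1.865\log Y+0.16 .
\]
Finally, $(A+B)^3/A\ge\frac{27}4B^2$ gives $\theta^2\ge843B^2$ and $Y<4B^2\theta^2<\theta^4/210$. Thus $\nu<7.46\log\theta-9.8$. For $\theta\ge50$ this contradicts \eqref{eq:nu}.
\end{proof}

\section{A lower bound on an irregular extension of a Diophantine triple}\label{sec:lower}

The next bound complements Proposition \ref{prop:upper}. It contains the inequality $|d|\ge4|ab|$ for irregular quadruples, which was conjectured in \cite[Section 4]{Ad}.

\begin{proposition}[Gap principle]\label{prop:gap}
If $\{a,b,c,d\}$ is an irregular quadruple with $A\le B\le C\le D$, then $D\ge\max\{\Phi(a,b),4C^2\}$.
\end{proposition}

\begin{proof}
We first treat $\{a,b,c\}=\mathcal T_1$ and $\mathcal T_2$, for which $\Phi=2500$ and $\Phi<4500$, respectively. By Lemmas \ref{lem:types} and \ref{lem:list}, every orbit of the pair $\{\omega,\sqrt{-3}\}$ contains $0$ or $-\omega^2$. By \eqref{eq:drec}, there is thus only one orbit, and its terms of absolute value below $2500$ are
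\[
-\omega^2,\quad 0,\quad 1+5\omega,\quad 16-8\omega,\quad -127-47\omega,\quad 560+616\omega .
\]
For the last four, $1-\omega^2d$ has the nonsquare norms $13$, $481$, $12337$, $347425$. Similarly, the only orbit of $\{\omega-1,\omega^2-1\}$ is
\[
\dots,-20272,-1455,-104,-7,0,1,8,105,1456,20273,\dots
\]
Among its nonzero terms with $D<4500$, only the regular extension $8$ makes $d+1$ a square.

From now on $\{a,b,c\}\ne\pm\mathcal T_1,\pm\mathcal T_2$. By Lemma \ref{lem:list}, either $C\ge\sqrt5$, or $C=2$ and $A=B=\sqrt3$. We use induction on $A^2+B^2+C^2+D^2$. Let $cd+1=z^2$, and let $z_0$ be the common element of $\cZ_a$ and $\cZ_b$ given by Proposition \ref{prop:common}. Renumber the sequences so that they start at $z_0$. Denote them by $(x_n,z_n,d_n)$ for $a$ and by $(y_n,z_n',d_n')$ for $b$. We have $z\ne z_0$, since $d$ is neither small nor regular.

Choose the signs of $x_0$ and $y_0$ so that $z=z_{2k}=z'_{2l}$ with $k,l\ge1$ minimal. Then $x_1y_1\ne0$, because $x_1=0$ implies $(x_2,z_2)=(-x_0,z_0)$. We shall use
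\begin{equation}\label{eq:first}
\frac{z_2-z_0}{2c}=x_1=sx_0+az_0,\qquad \frac{z_4-z_0}{2c}=2sx_2=2(2ac+1)x_1+2az_0 .
\end{equation}
Put $\lambda=4AC-2$. If $|z_2|\ge|z_0|$, then $|z_{2n}|$ is nondecreasing for $n\ge0$, and
\begin{equation}\label{eq:growth}
|z_4|\ge\lambda|z_2|-|z_0|,\qquad |z_6|\ge(\lambda^2-1)|z_2|-\lambda|z_0| .
\end{equation}
The same formulas hold for $b$.

Suppose that $k=l=1$. Then $x_1=y_1$, so $ad_1=bd_1'$. The identity $z_0z_2=1+c(a+d_1-c)$ gives $a+d_1=b+d_1'$. Hence $d_1=b$, and $d=d_2$ is regular. Therefore $\max\{k,l\}\ge2$.

If $z_0$ is small, then $|z_2|,|z_2'|\ge2C-|z_0|>C$. So $|z|\ge(4C-3)C$, and $D\ge4C^2$. If moreover $C\ge8$ and $m=\min\{|x_1|,|y_1|\}$, then \eqref{eq:growth} gives $|z|\ge3.75A(2m-0.64)C^2-0.64C$. Consequently
\begin{equation}\label{eq:generic}
D\ge25C^3,\qquad\text{and}\quad D\ge32A^2m^2C^3\ \text{ if } m^2\ge2 .
\end{equation}

We distinguish five cases. They cover all possibilities, because $d_0\neq c$, and $d_0\in\{a,b\}$ implies $d_0=a=\pm i$ and $B>1$. The number $z_0$ is small except possibly in Case 1.

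\smallskip\noindent\emph{Case 1: $ab=-1$ and $d_0=a+b-c$.}
Here $C\ge3$ and $|z_0|\ge2$. One of $d_{\pm1}$ equals $b$, so $x_{-1}=0$ and $x_1=2az_0$. Likewise $y_1=2bz_0$. By \eqref{eq:growth}, $|z|\ge2((4C-2)(4C-1)-1)\ge24C^2$. Thus $D\ge500C^3$, while $\Phi=2500$.

\smallskip\noindent\emph{Case 2: $\{a,b,d_0,c\}$ is an irregular quadruple.}
By induction $C\ge\max\{2500,4B^2\}$. Then \eqref{eq:generic} gives $D\ge25C^3\ge2500B^4\ge\Phi$.

\smallskip\noindent\emph{Case 3: $\{a,b,d_0\}$ is a nonsingular triple with regular extension $c$.}
Lemma \ref{lem:reg} gives $C\ge8$ and $C\ge2.59\max\{B,|d_0|\}$, so $C\ge1.96(1+B)$. One of $d_{\pm1}$ equals $b$, and $|d_1+d_{-1}|>2C$ by \eqref{eq:drec}. Hence $|d_1|\ge B$, and likewise $|d_1'|\ge A$. So $m^2\ge AB-1$. If $AB\le2$, then $\Phi\le6750<25C^3$. Otherwise the integer $m^2$ is at least $\max\{2,\frac23AB\}$, and
\[
D\ge21A^3BC^3\ge\max\{2500B,\ 150B(A+AB)^3\}\ge\Phi .
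\]

\smallskip
In the last two cases we shall show that $k\ge3$ and $|z_2|\ge(2C-1)|z_0|$, or that the same holds for $l$ and $z_2'$. This is enough. Indeed, \eqref{eq:growth} then gives $|z|\ge A^2(2C-1)((4C-2)^2-3)$. The function
\[
\frac{(2C-1)^2((4C-2)^2-3)^2}{C^2(C+1)^3}
\]
is increasing. It exceeds $140$ at $C=\sqrt5$, and it exceeds $90$ at $C=2$, where $A^2=3$. Hence $D\ge125A^2C(C+1)^3\ge\Phi$.

\smallskip\noindent\emph{Case 4: $d_0=0$.}
After changes of sign, $x_0=y_0=z_0=1$, and $|z_2|,|z_2'|\ge2C-1$. We must exclude $\max\{k,l\}=2$, and we do so without using $A\le B$. If $(k,l)=(2,1)$, then \eqref{eq:first} gives $t+b=2(2ac+1)x_1+2a$. So $4AC-2A-2\le C+\sqrt{C^2+1}$, which is false. The case $(1,2)$ is symmetric.

Let $k=l=2$. Put $\sigma=s+t\ne0$ and $N=s^2+t^2-1=1+c(a+b)$. We multiply $sx_2=ty_2$ by $c$ and divide by $s-t$ to get
\[
c(\sigma^2+N)+2\sigma N=0 .
\]
As $N$ is coprime to $c$, we have $\sigma^2=N\mu$ with $0\ne\mu\in\OK$. Then $c(\mu+1)=-2\sigma$ and $c^2(\mu+1)^2=4N\mu$. The number $N(\mu+1)=2(s^2+st+t^2)-1$ is coprime to $2$. Hence $N$ and $(\mu+1)^2$ divide each other, and $C^2=4|\mu|$. From $(a-b)c=\sigma(s-t)$ we get $2(a-b)=-(\mu+1)(s-t)$. Thus $2\mid s-t$, so $2\mid\sigma$ and $4\mid\mu$. Since $(s-t)^2=2+N(2-\mu)$,
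\[
|\mu+1|^2\bigl(|\mu+1|^2|\mu-2|-2\bigr)\le4|a-b|^2\le64|\mu| .
\]
But $|\mu|\ge4$. So the left side is at least $9(9|\mu|-2)$ if $\operatorname{Re}\mu\le0$, and at least $30|\mu|^2$ otherwise. Both exceed $64|\mu|$.

\smallskip\noindent\emph{Case 5: $ad_0=-1$, $B>1$, and either $b+c=a+d_0$ or $a=d_0=\pm i$.}
Here $A=1$, $B\ge\sqrt3$ and $C\ge\sqrt5$. We have $x_0=0$, $y_0^2=1-b/a$, $z_0^2=1-c/a$ and $z_2=(2ac+1)z_0$. We must show that $k\ge3$. If $l\ge3$, this follows from
\[
|z|\ge(36C^2-6C-1)|z_0|>(2(2C+1)^2+1)|z_0|\ge|z_4| .
\]
If $(k,l)=(1,2)$, then $az_0=2(2bc+1)y_1+2bz_0$. This gives $4BC-2\le(2B+1)\sqrt{C+1}$, which is false. If $(k,l)=(2,1)$, then $4as^2z_0=ty_0+bz_0$, so
\[
(4|s|^2-C)^2|z_0|^2\le(C^2+1)(C+1).
\]
This is false as well, because $|s|^2$ and $|z_0|^2$ are at least $\max\{2,C-1\}$. It remains to consider $k=l=2$, that is,
\begin{equation}\label{eq:22}
2as^2z_0=t(2bc+1)y_0+2bt^2z_0 .
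\end{equation}
If $b+c=a+d_0$, then $t=\pm sz_0$ and $y_0=\pm s/a$. Dividing \eqref{eq:22} by $s^2z_0$ gives $2\mid 2bc+1$, which is absurd. So we may assume that $a=d_0=i$ and that $i$ is not a regular extension of $\{a,b,c\}$.

If $C\ge8$, we obtain the required bound directly instead. We have $|z_0|\le\frac38C$ and $|z_2'|\ge\frac{13}8C$, so $|z|\ge6BC^2$ by \eqref{eq:growth}. Thus $D\ge35B^2C^3\ge\Phi$, since $(1+B)^3/B\le(1+C)^3/C\le0.18C^3$.

If $C<8$, then $c=a+b\pm2r$ by Lemma \ref{lem:reg}(b). As $r^2=y_0^2$ and $s^2=z_0^2$, this means $z_0=\pm y_0\pm i$. So exactly one of $y_0,z_0$ is divisible by $1+i$, and $t^2=y_0^2+z_0^2-y_0^2z_0^2$ is coprime to $2$. By \eqref{eq:22}, $2\mid y_0$. Then $z_0$ and $b$ are coprime to $2$, and \eqref{eq:22} even gives $2(1+i)\mid y_0$. As $y_0\ne0$, we get $B=|1-y_0^2|>8$, a contradiction.
\end{proof}

\section{Reduction to rational integers (obtained by a $2$-adic argument)}\label{sec:2adic}

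Fix a prime $\p$ of $\OK$ above $2$, with absolute value $\nm{\cdot}$. Its residue field is $\mathbb F_2$ or $\mathbb F_4$. For a real number $\varepsilon>0$, the symbols $O(\varepsilon)$ and $o(\varepsilon)$ denote elements $X$ of $K$ with $\nm X\le\varepsilon$ and $\nm X<\varepsilon$, respectively. We write $\delta X=\overline X-X$.

Let $\Z_{(2)}$ be the ring of rationals with odd denominator. If the arguments $X$ of a polynomial over $\Z_{(2)}$ are integral at $2$ and satisfy $\delta X=O(\varepsilon)$, then the same is true of its value. From the expansion $U_k(1+2Y)=k\sum_{j\ge0}\frac{(4Y)^j}{(2j+1)!}\prod_{h=1}^j(k^2-h^2)$ we see that
\begin{equation}\label{eq:U}
U_k(1+2Y)\in k\bigl(1+2(k+1)Y+4Y\,\Z_{(2)}[Y]\bigr).
\end{equation}
We also recall that $U_{2k}(X)=2XU_k(2X^2-1)=2T_k(X)U_k(X)$, that $T_{2k}(X)=1+2(X^2-1)U_k(X)^2$, and that $U_k(X)\equiv k\pmod2$.

\begin{proposition}\label{prop:zero}
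There is no quintuple $\{a_1,a_2,a_3,a_4,e\}$ in which $a_1,\dots,a_4$ are regular and $a_je+1=X_j^2$ with $X_j\equiv1\pmod{2a_j}$ for all $j$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $a_ia_j+1=r_{ij}^2$. We also call the four elements $a,b,c,d$, in an order chosen as needed, and use these letters as subscripts. For any such labelling, \eqref{eq:roots} allows us to choose the signs of $r,s,t,x,y,z=r_{ab},r_{ac},r_{bc},r_{ad},r_{bd},r_{cd}$ so that
\begin{gather}
x=at+rs,\qquad y=bs+rt,\qquad z=cr+st,\label{eq:R1}\\
d-c=tx+sy,\quad d-a=rz+sy,\quad a+d-b-c=2tx,\quad xy+st=r(d-c).\label{eq:R2}
\end{gather}

\smallskip\noindent\emph{Step 1: the equations.}
Consider a nonsingular pair $\{a_i,a_j\}$ other than $\{\pm\sqrt{-3}\}$. By Lemma \ref{lem:absorb} with $z_*=1$, the number $e$ has even distance from $0$ in its orbit. So there is a rational integer $k=k_{ij}\ne0$ such that
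\begin{equation}\label{eq:f}
f:=e/4=w\bigl(T+(a_i+a_j)w\bigr),\qquad T=T_{2k}(r_{ij}),\quad w=w_{ij}=r_{ij}U_k(2r_{ij}^2-1).
\end{equation}
Here $f\in\OK$ and $wT\ne0$. By \eqref{eq:U}, $f/k$ is a polynomial over $\Z_{(2)}$ in $r_{ij}$ and $a_i+a_j$, and as polynomials
\begin{equation}\label{eq:fmod}
f/k\equiv r_{ij}+k(a_i+a_j)r_{ij}^2\pmod 2 .
\end{equation}
Put $h_{ij}=\frac12(T-1)+a_iw$. Then $1+2h_{ij}=\pm X_i$ by \eqref{eq:orbit}, and
\begin{equation}\label{eq:h}
h_{ij}-h_{ji}=(a_i-a_j)w,\quad f=(1+h_{ij}+h_{ji})w,\quad h_{ij}\equiv ka_i(a_j+r_{ij})\pmod2 .
\end{equation}
The two possible values of $h_{ij}$ add up to $-1$, and $a_i\mid h_{ij}$. Hence \emph{$h_{ij}$ does not depend on $j$ unless $a_i$ is a unit of $\OK$.}

The equation \eqref{eq:f} holds for the pair $\{\pm\sqrt{-3}\}$ too. Otherwise we are in case (E1). Then $e$ has odd index in the sequence $0,\pm4,\pm56,\dots$, so $f$ is an odd rational integer. But \eqref{eq:fmod} for $a_i=\sqrt{-3}\equiv1\pmod 2$ and a third element $a_j$ gives $f\equiv k(r_{ij}+kr_{ij}^4)\equiv0\pmod2$.

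\smallskip\noindent\emph{Step 2: there is no singular pair among $a_1,\dots,a_4$.}
Let $K\ne\Q(i)$, and let $X,Y\in\OK$ satisfy $X^2+Y^2=n\in\{-1,2\}$. Then $(X+iY)^2/n$ is a unit of the abelian field $K(i)$, so $\zeta=(\overline X-i\overline Y)/(X+iY)$ is a root of unity. Its norm to $K$ is $1$, and its order divides $8$ or $12$. This gives $\zeta^4=1$. Hence either one of $X,Y$ is real and the other purely imaginary, or $\overline X=\pm Y$.

Up to negation, a singular pair $\{a,b\}$ is $\{\omega,-\omega^2\}$ or $\{1,-1\}$. In the first case let $g\in\{c,d,e\}$, and take $X^2=\omega^2+g$ and $Y^2=\omega-g$. The first alternative is impossible modulo $3$, so $c,d,e$ are purely imaginary. Then $c=m\sqrt{-3}$ and $d=(1-m)\sqrt{-3}$ with $m\in\Z$, and $cd+1>0$. Now \eqref{eq:f} for $\{c,d\}$ shows that $f$ has real part $wT\ne0$, a contradiction.

In the second case $d=-c$. Take $X^2=1+c$ and $Y^2=1-c$. We have $K\ne\Q(i)$, since otherwise $c\pm iXY$ are mutually inverse units of $\Z[i]$ and $c\in\{0,\pm1\}$. Under the first alternative, \eqref{eq:f} for one of the pairs $\{\pm1,c\}$ shows that $f$ is real, and for the other that it is not. Under the second, $c$ is purely imaginary, and \eqref{eq:f} for $\{c,-c\}$ shows that $e$ is real. Choose $a=\pm1$ with $ae+1<0$. Then $1+2h_{ac}$ has trace $0$, so $\Tr h_{ac}$ is odd. On the other hand $\Tr c=0$ and $(\Tr r_{ac})^2=2+2|r_{ac}|^2$, so $\Tr h_{ac}$ is even by \eqref{eq:h}.

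Thus all $r_{ij}$ are nonzero, and Step 1 applies to all six pairs.

\smallskip\noindent\emph{Step 3: the residues modulo $\p$.}
Call $k_{ij}$ \emph{maximal} if its $2$-adic order is the largest of the six. If some $f/k_{ij}$ is a $\p$-unit, then the quotients $f/k_{ij}$ that are $\p$-units are exactly those with maximal $k_{ij}$, and they are congruent modulo $\p$. By \eqref{eq:R2}, $a+b+c+d\equiv0$. So the residues are either all distinct or of the form $\alpha,\alpha,\beta,\beta$.

Suppose that $(a,b,c,d)\equiv(1,\varpi,\varpi^2,0)$, where $\varpi$ generates $\mathbb F_4^\times$. By \eqref{eq:fmod}, $f/k_{bd}\equiv1+k_{bd}\varpi$ and $f/k_{cd}\equiv1+k_{cd}\varpi^2$. Both are units, so $k_{bd}$ and $k_{cd}$ are even and the common residue is $1$. Since $r_{ab}\equiv\varpi$, the index $k_{ab}$ must be odd. By \eqref{eq:h}, $h_{ba}\equiv1$ and $h_{bd}\equiv0$. So $b$ is a unit of $\OK$, and so is $c$ by symmetry. This contradicts Step 2.

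So let $a\equiv b\equiv\alpha$ and $c\equiv d\equiv\beta$. Then $f/k_{ab}\equiv1+\alpha$ and $f/k_{cd}\equiv1+\beta$. Hence $\alpha=\beta$ or, say, $\alpha=1$. Suppose that $2$ is unramified, so that squares congruent modulo $\p$ are congruent modulo $\p^2$. If $\beta\ne0$, then $ac+1\equiv bc+1$ gives $a\equiv b\pmod{\p^2}$. For $\alpha=1$ this is incompatible with $ab\equiv-1\pmod{\p^2}$. For $\alpha=\beta\notin\mathbb F_2$ all four elements are congruent modulo $\p^2$, which is incompatible with $a+d-b-c=2tx$. Thus, up to order, the residues are
\[
(1,1,0,0),\qquad(0,0,0,0),\qquad\text{or, only if $2$ is ramified,}\quad(1,1,1,1).
\]

We claim that $\overline{a_i}\equiv a_i\pmod\p$ for all $i$. This is clear unless $2=\p\overline\p$ splits. In that case let $I=\{i:a_i\notin\p\}$ and $I'=\{i:a_i\notin\overline\p\}$. These sets have $0$ or $2$ elements. If they differ, we may assume that $I=\{i,j\}$ with $i\notin I'$. By \eqref{eq:fmod}, a pair disjoint from $I$ or from $I'$ has maximal index, whereas $k_{ij}$ is not maximal. So maximal indices are even. The element $a_i$ is not a unit, and $h_{il}\equiv k_{il}\pmod\p$ for all $l\ne i$. Hence all $k_{il}$ have the same parity. Taking $l\notin I'$, we see that they are even. Then $f/k_{ij}\equiv r_{ij}\equiv1\pmod{\overline\p}$, so $k_{ij}$ is maximal after all. This proves the claim.

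In Steps 4 and 5 we show that all $a_i$ and $r_{ij}$ are rational.

\smallskip\noindent\emph{Step 4: $(a,b,c,d)\equiv(1,1,0,0)$.}
Here $r\equiv0$, while $s,t,x,y,z$ and $\varphi=f/k_{cd}$ are congruent to $1$. The index $k_{cd}$ is maximal and $k_{ab}$ is not, so $k_{cd}$ is even. We may assume that $b$ is not a unit of $\OK$. Then $k_{bc}\equiv k_{bd}\pmod2$ by \eqref{eq:h}.

Let $\varepsilon<1$ be the maximum of $\nm{\delta X}$, where $X$ runs over $\varphi$, the $a_i$ and the $r_{ij}$. Suppose that $\varepsilon>0$, and compute modulo $o(\varepsilon)$. Then $\delta$ acts as a derivation in characteristic $2$. From $\delta(ac)\equiv\delta(ad)\equiv\delta(ab)\equiv0$ we get $\delta c\equiv\delta d\equiv0$ and $\delta a\equiv\delta b=:\tau$. Applying $\delta$ to \eqref{eq:fmod}, with $f/k_{ij}=(k_{cd}/k_{ij})\varphi$, gives $\delta r\equiv0$ and $\delta z\equiv\delta\varphi$. It also shows that each of $\delta s,\delta t,\delta x,\delta y$ is congruent to $\delta\varphi$ if the corresponding index is even, and to $\tau$ if it is odd. In particular $\delta y\equiv\delta t$. By \eqref{eq:R1},
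\[
\delta x\equiv\tau+\delta t,\qquad\delta y\equiv\tau+\delta s,\qquad\delta z\equiv\delta s+\delta t .
\]
The last two relations give $\delta\varphi\equiv\tau$. Then $\delta x\equiv\delta t$, and the first gives $\tau\equiv0$. So every $\delta X$ is $o(\varepsilon)$, a contradiction. Hence $\varepsilon=0$.

\smallskip\noindent\emph{Step 5: all $a_i$ are congruent modulo $\p$.}
Put $\lambda_X=\overline X/X$. For each root $X=r_{ij}$ we have $\lambda_X\equiv1$, because either $X\equiv\overline X\equiv1$ or $2$ is ramified. Let
\[
\Lambda=\max\nm{\lambda_{r_{ij}}-1}<1,\qquad M=\max\nm{a_i-a_j}<1,\qquad\rho=\max\nm{r_{ij}} .
\]
Label the elements so that $\nm t=\rho$. The roots are all units or all nonunits at $\p$, so $\nm x=\rho$ by \eqref{eq:R1}. Hence $M\ge\nm2\rho^2$ by \eqref{eq:R2}. From $a=(x-rs)/t$ and the formula for the differences in \eqref{eq:R2}, we get $\nm{\delta a_i}\le\Lambda$ for all $i$. So it suffices to prove that $\Lambda=0$. Suppose that $\Lambda>0$, and put
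\[
Z=\max\bigl\{\Lambda M,\ \max\nm{\delta(a_i-a_j)}\bigr\}\le\Lambda .
\]
Since $\delta(r_{ij}^2)=r_{ij}^2(\lambda_{r_{ij}}^2-1)=o(\rho^2\Lambda)$, formula \eqref{eq:U} gives $\lambda_{w_{ij}}=\lambda_{r_{ij}}+o(Z)$.

By \eqref{eq:h}, $h_{ij}\equiv h_{ji}\pmod\p$. At most one $a_i$ is a unit of $\OK$, so all $h_{ij}$ are congruent. Therefore $h_i=h_{ij}$ is independent of $j$ for every $i$. Thus $w_{ij}=f/u_{ij}$, where $u_{ij}=1+h_i+h_j\equiv1$ and $\delta u_{ij}=O(\Lambda)$. By \eqref{eq:h} again, $h_i-h_j=O(M)$ and $\delta(h_i-h_j)=O(Z)$.

Take any labelling, and put $\eta=h_c-h_d$. Then $w_{ad}/w_{ac}=1+\eta/u_{ad}$ and $w_{bd}/w_{bc}=1+\eta/u_{bd}$. Hence
\[
\lambda_x/\lambda_s=1+\delta\eta-\eta\,\delta u_{ad}+o(Z),\qquad \lambda_y/\lambda_t=1+\delta\eta-\eta\,\delta u_{bd}+o(Z).
\]
Both right sides are $1+O(Z)$, and they differ by $\eta\,\delta(h_a-h_b)+o(Z)=o(Z)$. The residue characteristic is $2$, so their quotient and their product are both $1+o(Z)$. That is,
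\begin{equation}\label{eq:lam}
\lambda_t\lambda_x=\lambda_s\lambda_y+o(Z),\qquad\lambda_x\lambda_y=\lambda_s\lambda_t+o(Z).
\end{equation}
Conjugating $d-c=tx+sy$ now gives
\begin{equation}\label{eq:dc}
\overline d-\overline c=\lambda_s\lambda_y(d-c)+o(Z).
\end{equation}
So $\delta(d-c)=O(\Lambda M)+o(Z)$ for every labelling, and therefore $Z=\Lambda M$. In particular the six numbers $\lambda_{r_{ij}}$ differ from one another by $o(\Lambda)$, whence $\nm{\lambda_t-\lambda_r\lambda_y}=\Lambda$. Conjugating $xy+st=r(d-c)$ and using \eqref{eq:lam} and \eqref{eq:dc}, we get
\[
\lambda_s(\lambda_t-\lambda_r\lambda_y)\,r(d-c)=xy\cdot o(Z)+r\cdot o(Z).
\]
Thus, for every labelling,
\begin{equation}\label{eq:final}
\nm r\,\nm{d-c}<M\max\{\nm{xy},\nm r\}.
\end{equation}

Choose a labelling with $\nm{d-c}=M$ and $\nm{sy}\ge\nm{tx}$. By \eqref{eq:final}, $\nm r<\nm{xy}$. Then \eqref{eq:R2} and \eqref{eq:R1} give $\nm{xy}=\nm{st}=\nm z$. Hence $\nm{sy}\ge\nm{st}>\nm{rz}$, and $\nm{d-a}=\nm{sy}\ge\nm{d-c}=M$. Now \eqref{eq:final} for the labelling $(b,c,a,d)$ says that $\nm t<\nm{yz}$. This is false, since $\nm z=\nm{st}$. So $\Lambda=0$.

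\smallskip
We have shown that all $a_i$ and $r_{ij}$ lie in $\Z$. By Step 1, so do $e$ and the $X_i$. So the product of any two of our five integers, plus $1$, is a square in $\Z$. They must all have the same sign, and this contradicts (A).
\end{proof}

The Gaussian integers require a second statement of this kind. It does not assume regularity.

\begin{proposition}\label{prop:i}
There is no quintuple $\{i,a_1,a_2,a_3,e\}$ in $\Z[i]$ with $ia_j+1=\rho_j^2$, $a_je+1=X_j^2$ and $X_j\equiv\rho_j\pmod{2a_j}$ for $j=1,2,3$.
\end{proposition}

\begin{proof}
Suppose there is one. No $a_j$ is a unit. Put $v_j=\rho_j^2\ne0$, and define $\xi\ne0$ by $ie+1=(2i\xi)^2$. Then $a_j=i(1-v_j)$ and $e=i(1+4\xi^2)$. We first show that $\xi$ and the $v_j$ are rational. Put $\lambda=\overline\xi/\xi$, $\lambda_j=\overline{v_j}/v_j$ and $\Lambda=\nm{\lambda-1}<1$.

Apply Lemma \ref{lem:absorb} to $\{i,a_j\}$ with $z_*=\rho_j$. Unless we are in case (E2), it gives a rational integer $k_j\ne0$ with
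\begin{equation}\label{eq:xi}
X_j=\rho_jT_{2k_j}(\rho_j),\qquad \xi=\tfrac12\rho_jU_{2k_j}(\rho_j)=\pm v_jU_{k_j}(1-2v_j).
\end{equation}
By \eqref{eq:U}, $\nm\xi=\nm{k_jv_j}$ and
\begin{equation}\label{eq:lj}
\lambda/\lambda_j\equiv1+2(k_j+1)\delta v_j\pmod{4\,\delta v_j}
\end{equation}
in the local ring at $\p$. Since $\delta v_j=(\lambda_j-1)v_j$, we get $\nm{\lambda_j-1}=\Lambda$. In case (E2) we have $v_j=4$ and $\xi=\pm U_n(2)\in\Z$ for some $n$, so $\Lambda=0$. It is therefore enough to derive a contradiction from $\Lambda>0$. Under this assumption \eqref{eq:xi} holds for all $j$, and $\lambda_j=\lambda+o(\Lambda)$.

Fix $j\ne l$. Let $R^2=v=a_ja_l+1=v_j+v_l-v_jv_l\neq0$ and $Y=\max\{\nm{v_j},\nm{v_l}\}$. By Lemma \ref{lem:absorb} for $\{a_j,a_l\}$, there is $k\in\Z$ with
\[
X_j=T_{2k}(R)\rho_j+a_jU_{2k}(R)\rho_l,\qquad X_l=T_{2k}(R)\rho_l+a_lU_{2k}(R)\rho_j .
\]
The signs are correct by \eqref{eq:zrec}, because $\rho_j\not\equiv-\rho_j\pmod{2a_j}$, and likewise for $l$. It follows that $a_l\rho_jX_j-a_j\rho_lX_l=(a_l-a_j)T_{2k}(R)$. In terms of $S=U_k(R)^2$ and $S_j=U_{k_j}(\rho_j)^2$, this reads
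\begin{equation}\label{eq:S1}
S(v_j-v_l)=v_jS_j-v_lS_l .
\end{equation}
By \eqref{eq:xi}, $\xi^2=v_jS_j(1+(v_j-1)S_j)$, and the same holds for $l$. Subtracting these two equations and using \eqref{eq:S1}, we obtain
\begin{equation}\label{eq:S2}
S\bigl(1+(v_j-1)S_j+(v_l-1)S_l\bigr)=-S_jS_l .
\end{equation}
For even $k$ we have $S\in k^2v(1+4v\Z_{(2)}[v])$ by \eqref{eq:U}. For odd $k$ we have $S\in1+8v\Z[v]$, by induction from $U_{k+2}=(4v-2)U_k-U_{k-2}$. The same is true of $S_j$ and $S_l$. We claim that
\begin{equation}\label{eq:claim}
\nm{v_j}=\nm{v_l}\qquad\text{and}\qquad\nm{v_j+v_l}<\nm2Y .
\end{equation}

\emph{Let $k_j$ and $k_l$ be odd.} Then $\nm{v_j}=\nm\xi=\nm{v_l}$. By \eqref{eq:S2}, $S$ is a $\p$-unit, so $k$ is odd. Now \eqref{eq:S2} gives $v_j+v_l=O(\nm8Y)$.

\emph{Let $k_j$ and $k_l$ be even.} By \eqref{eq:S2}, $k$ is even and nonzero. Dividing the conjugate of \eqref{eq:S2} by \eqref{eq:S2}, we get $\overline v/v=\lambda_j\lambda_l+O(\nm4\Lambda)$. Hence
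\[
\lambda_j(1-\lambda_l)(v_j+v_l)+(\lambda_l-\lambda_j)v_l=\overline v-\lambda_j\lambda_lv=O(\nm4\Lambda Y).
\]
This implies $\nm{v_j+v_l}<Y$, so $\nm{v_j}=\nm{v_l}$ and $\delta v_j-\delta v_l=o(\Lambda)$. Then \eqref{eq:lj} improves to $\lambda_l-\lambda_j=o(\nm2\Lambda)$, and the last display gives \eqref{eq:claim}.

\emph{Let $k_j$ be even and $k_l$ odd.} Then $\nm{v_l}=\nm{k_jv_j}<\nm{v_j}$ and $\nm{v_jS_j}=\nm{v_l}^2$. By \eqref{eq:S1}, $0<\nm S<1$, so $k$ is even and nonzero. Looking at the dominant terms, we see that each of the numbers $X=v$, $S$, $v_j-v_l$, $v_jS_j-v_lS_l$ satisfies $\overline X/X=\lambda+o(\Lambda)$. So \eqref{eq:S1} gives $\lambda^2=\lambda+o(\Lambda)$, which is false. This case does not occur.

Thus \eqref{eq:claim} holds for all three pairs. This contradicts $2v_1=(v_1+v_2)+(v_1+v_3)-(v_2+v_3)$.

So $\xi$ and the $v_j$ lie in $\Z$. The numbers $1$, $1+4\xi^2$ and $b_j=1-v_j$ are distinct nonzero integers. The product of any two of them, minus $1$, is a square in $\Z[i]$, hence a square in $\Z$ up to sign. By (B), at most one $b_j$ is positive. So two of them are negative, say $-g$ and $-h$. Then $g+1$ and $gh-1$ are squares in $\Z$. The first condition gives $g\equiv0$ or $3\pmod4$, while the second says that $-1$ is a square modulo $g$. This is impossible.
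\end{proof}

\section{The maximal size of a Diophantine $m$-tuple}\label{sec:main}

It remains to carry out the descent.

\begin{theorem}\label{thm:main}
The ring of integers of an imaginary quadratic field contains no Diophantine quintuple.
\end{theorem}

\begin{proof}
Suppose that $\OK$ contains a quintuple. Choose one, $\{a,b,c,d,e\}$ with $|a|\le\dots\le|e|$, for which the sum of the norms is minimal. Let $de+1=z^2$, and form the sets $\cZ_a,\cZ_b,\cZ_c$ of Section \ref{sec:pell} for the pairs $\{a,d\}$, $\{b,d\}$, $\{c,d\}$. At most one of $ab$ and $ac$ equals $-1$. So by Proposition \ref{prop:common} the three sets have a common small element $z_0$.

Write $z_0^2=de_0+1$. Then $|e_0|<|d|\le|e|$. For each $g\in\{a,b,c,d\}$ the number $ge_0+1$ is a square. By \eqref{eq:zrec}, suitable square roots of $ge+1$ and $ge_0+1$ are congruent modulo $2g$. By minimality $\{a,b,c,d,e_0\}$ is not a quintuple, so either $e_0=0$ or $e_0\in\{a,b,c\}$.

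If $e_0\in\{a,b,c\}$, then $e_0^2+1$ is a square, so $e_0=\pm i$. After negating the quintuple if necessary, we contradict Proposition \ref{prop:i}.

If $e_0=0$, then Proposition \ref{prop:upper} gives $|d|<\Phi(a,b)$. By Proposition \ref{prop:gap}, the quadruple $\{a,b,c,d\}$ is regular. This contradicts Proposition \ref{prop:zero}.
\end{proof}

Every order of $K$ lies between $\Z$ and $\OK$, so its largest Diophantine tuples also have exactly four elements. The proof does not decide whether every quadruple in $\OK$ is regular. Proposition \ref{prop:gap} only shows that an irregular extension must be large, and both the upper bound and the $2$-adic argument rely on the fifth element.

\end{document}
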